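\documentclass{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ad}{\mathbb{A}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\Kt}{\widetilde{K}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title{The Skoruppa--Zagier Correspondence over Totally Real Fields and in
Higher Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $J_{k,m}$ be the space of Jacobi cusp forms of weight $k\geq2$ and index $m$
(see \cite{EZ}). A theorem of Skoruppa and Zagier \cite{SZ} identifies this
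space, as a Hecke module, with a ``certain space'' of cusp forms of weight
$2k-2$ on $\Gamma_{0}(m)$. The eigenvalues of a newform of level $N$ occur in
$J_{k,m}$ precisely when $N$ divides $m$ and the root number is $-1$, and their
multiplicity is then the number of squares dividing $m/N$. The newforms with
root number $+1$ are accounted for by skew-holomorphic Jacobi forms \cite{Sk}.
Unlike most refinements of the Shimura correspondence, this one requires no
assumption on the level. It underlies, for example, the theorem of \cite{GKZ} on
Heegner points.

The proof in \cite{SZ} compares traces of Hecke operators, and two natural
extensions of the theorem have, to our knowledge, remained open. The first is to
a totally real field $F$, where the Jacobi forms of \cite{Bo1} are expected to
correspond to Hilbert modular forms. Evidence coming from Eisenstein series is
given in \cite{Bo2}, and the case of index 1 is covered by the theory of the
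Kohnen plus space of Hiraga and Ikeda \cite{HI}. The second extension is to
Jacobi forms of degree $n\geq2$. For $n=2$, $F=\mathbb{Q}$, and index 1, a
correspondence with Siegel modular forms of level 1 was conjectured by Ibukiyama
\cite{Ib} and proved by Ishimoto \cite{I1}. Forms of index 1 and any degree are
related to a plus space in \cite{Su}. We also mention \cite{Y} and \cite{Ha},
which treat some lattice indices in degree 1 over $\mathbb{Q}$.

The global theory needed for both questions is available, from Waldspurger
\cite{W1}, \cite{W2} in degree 1 and from Gan and Ichino \cite{GI2} in general.
What one still has to find is the number of Jacobi forms of a given index in each
automorphic representation of the metaplectic group. This is a local problem
(see \cite{BS}, and \cite{I3} for related questions on $Mp_{2}$), whose
difficult cases are the primes dividing the index and the primes over 2.

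\smallskip

In this paper we establish the correspondence for every totally real field,
every index of rank 1, and every degree. In degree 1 the result reads as follows
(Theorem \ref{deg1}). Let $\mm$ be the ideal attached to the index, and let
$k=(k_{v})$ be a weight with $k_{v}\geq2$ at all the real places. Then the space
of holomorphic Jacobi cusp forms is isomorphic, as a Hecke module, to
\[\bigoplus_{\nn\mathfrak{a}^{2}|\mm}S_{2k-2}^{new,\epsilon}(\nn),\qquad
\epsilon=(-1)^{[F:\mathbb{Q}]},\]
where the sum is over pairs of integral ideals $\nn$ and $\mathfrak{a}$, and the
summand is spanned by the Hilbert newforms of level $\nn$ and root number
$\epsilon$. In parallel weight 2 one must first remove the unary theta series.

In degree $n$ the Hilbert modular forms are replaced by paramodular forms of
level $\mm$ on the split group $SO_{2n+1}$, with prescribed Atkin--Lehner
eigenvalues and root numbers (Theorem \ref{main}). This describes the part of the
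space of Jacobi cusp forms which has generic Arthur parameters, and for regular
weights that part is the whole space. The forms may be vector-valued, and
skew-holomorphic at any set of real places. The isomorphism respects the action
of a Hecke algebra at \emph{every} finite place, including the divisors of
$\mm$. In degree 2 we obtain closed formulae for the multiplicities, which extend
Ibukiyama's conjectures to all indices and all totally real fields (Theorem
\ref{deg2}).

The argument runs as follows. The theta decomposition turns a Jacobi form into a
map from a finite Weil representation $W$ to a space of automorphic forms on
$Mp_{2n}$. At each finite place we add $n$ hyperbolic planes to the index
lattice. This leaves $W$ unchanged, but realizes it in the Schwartz space of a
larger quadratic space $V$. We then prove that the representation compactly
induced from $W$ is \emph{equal} to the space of Schwartz functions which are
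fixed by the discriminant kernel of the larger lattice (Theorem \ref{induced}).
The proof is elementary, and is the same for all lattices and all residue
characteristics. Multiplicities of $W$ thus become dimensions of fixed spaces in
local theta lifts. For an index of rank 1 the discriminant kernel is generated by
a paramodular group and the negative of an Atkin--Lehner involution, and this
explains the shape of the space found in \cite{SZ}.

The results in degree 1 do not use Arthur's classification \cite{A}. For
$n\geq2$ we use it, both directly and through \cite{GI2}, \cite{I2}, and
\cite{W3}, so that our statements rest on the same foundations as these works
(see \cite{AGIKMS} for the role of the twisted weighted fundamental lemma).

\smallskip

There are 7 sections. Section \ref{Lat} introduces finite Weil representations
and classifies the orbits of the discriminant kernel. Section \ref{Inv} proves
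the induction theorem, from which Section \ref{Loc} deduces the local
multiplicities. In Section \ref{Jac} we decompose spaces of Jacobi forms into
local parts and treat the real places. Section \ref{Main} contains the
correspondence, and Section \ref{Low} makes it explicit in degrees 1 and 2.
Section \ref{Gen} discusses the cases which are not covered.

\section{Even Lattices and their Discriminant Kernels \label{Lat}}

In this section we fix the local notation and determine the orbits of primitive
systems of vectors in the dual of a lattice.

\medskip

Let $\FF$ be a finite extension of $\mathbb{Q}_{p}$, where $p=2$ is allowed, with
ring of integers $\OO$, maximal ideal $\pp$, and $q=|\OO/\pp|$. Fix a character
$\psi$ of $\FF$ which is trivial on $\OO$ but not on $\pp^{-1}$. An \emph{even
lattice} is a free $\OO$-module $L$ of finite rank with a quadratic form
$Q:L\to\OO$ whose bilinear form $(x,y)=Q(x+y)-Q(x)-Q(y)$ is non-degenerate over
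$\FF$. We write $L^{*}$ for the dual lattice. The finite module $D=L^{*}/L$
carries the quadratic form $Q:D\to\FF/\OO$.

Let $U$ be the hyperbolic plane, with basis $e$, $f$ and $Q(ae+cf)=ac$. Fix
$n\geq1$ and put
\[\Lambda=L\oplus U^{n},\qquad V=\Lambda\otimes\FF,\]
the $i$th plane having the basis $e_{i}$, $f_{i}$. Then $\Lambda^{*}/\Lambda=D$.
The \emph{discriminant kernel} $H$ consists of those isometries of $\Lambda$
which act trivially on $D$. It is a compact open subgroup of $O(V)$.

Let $G=Mp_{2n}(\FF)$ be the metaplectic double cover of $Sp_{2n}(\FF)$, and let
$\Kt$ be the inverse image of $Sp_{2n}(\OO)$. The Weil representation $\omega$ of
$G\times O(V)$ acts on the space $\Sch$ of Schwartz functions on
$\Hom(\FF^{n},V)$. For $b\in\Sym_{n}(\FF)$, $a\in GL_{n}(\FF)$, and $h\in O(V)$ we
have
\begin{equation}
\begin{aligned}
\omega\big(\mathbf{n}(b)\big)\Phi(x)&=\psi\big(\langle b,Q\circ x\rangle\big)\Phi(x),\\
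\omega\big(\mathbf{m}(a)\big)\Phi(x)&=c(a)\Phi(x\circ a),\\
\omega(h)\Phi(x)&=\Phi(h^{-1}\circ x).
\end{aligned} \label{Weil}
\end{equation}
Here $\mathbf{n}(b)$ and $\mathbf{m}(a)$ are the usual elements over the Siegel
parabolic subgroup, $c(a)$ is a non-zero scalar, and $\langle b,T\rangle$ is the
trace of the product of $b$ with the symmetric matrix of the quadratic form $T$.
The Weyl element acts as a multiple of the Fourier transform.

For $\gamma\in\Hom(\OO^{n},D)$ let $\mathbf{1}_{\gamma}\in\Sch$ be the
characteristic function of the corresponding coset of $\Hom(\OO^{n},\Lambda)$ in
$\Hom(\OO^{n},\Lambda^{*})$. These functions are fixed by $H$. Their span is
preserved by the Fourier transform and by the integral elements $\mathbf{n}(b)$
and $\mathbf{m}(a)$, hence by $\Kt$. This is the \emph{finite Weil
representation} $W_{L}$. For $n=1$ this realization, and the decomposition of the
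classical Weil representation into such local factors, are worked out in
\cite{Ze}. Using $L$ in place of $\Lambda$ gives the same representation of
$\Kt$, because each plane $U$ contributes a tensor factor spanned by a
$\Kt$-fixed function.

\smallskip

We shall use three kinds of elements of $H$. The first is the interchange of
$e_{i}$ and $f_{i}$. The second is the group $GL_{n}(\OO)$, acting on the span of
the $f_{i}$ and dually on the span of the $e_{i}$. The third is the Eichler
transformation
\[E(e,t):z\mapsto z+(z,e)t-(z,t)e-Q(t)(z,e)e,\]
defined for $e$ and $t$ in $\Lambda$ with $Q(e)=(e,t)=0$. It is an isometry, and
it moves every $z\in\Lambda^{*}$ by an element of $\Lambda$.

Let $X$ be a free $\OO$-module of finite rank. Denote by $I(X)$ the set of pairs
$(T,\gamma)$, where $T:X\to\FF$ is a quadratic form, $\gamma\in\Hom(X,D)$, and
$T\equiv Q\circ\gamma$ modulo $\OO$. For each $\gamma$ the possible forms $T$ make
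up one coset of the group of $\OO$-valued quadratic forms on $X$, so that $I(X)$
is compact. A linear map $x:X\to\Lambda^{*}$ has the $H$-invariant
\[\inv_{X}(x)=(Q\circ x,\ x\bmod\Lambda)\in I(X).\]
We call $x$ \emph{primitive} if it induces an injection of $X/\pp X$ into
$\Lambda^{*}/\pp\Lambda^{*}$. The next lemma is a local version, for several
vectors, of Eichler's criterion \cite{E}.

\begin{lem}
If the rank of $X$ is at most $n$, then $\inv_{X}$ is a bijection from the set of
$H$-orbits of primitive maps $X\to\Lambda^{*}$ onto $I(X)$. Representatives of the
orbits can be chosen to depend continuously on the invariant. \label{orbits}
\end{lem}

\begin{proof}
Rank 0 is trivial, and by moving hyperbolic planes into $L$ we may assume that
the rank is $n$. Let $u_{1},\ldots,u_{n}$ be a basis of $X$, let $x$ be primitive,
and put $x_{i}=x(u_{i})$. The map
\[\xi:\Lambda\to(\OO/\pp)^{n},\qquad\xi(t)=\big((t,x_{i})\bmod\pp\big)_{i},\]
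is surjective, since $\Lambda/\pp\Lambda$ and $\Lambda^{*}/\pp\Lambda^{*}$ are dual.
Replacing $x$ by $h^{-1}\circ x$ replaces $\xi$ by $\xi\circ h$. Choose $x$ in its
orbit so that the span $Z$ of $\xi(f_{1}),\ldots,\xi(f_{n})$ has maximal
dimension.

Suppose that $Z$ is a proper subspace. Using $GL_{n}(\OO)$ we may assume that
$\xi(f_{n})=0$. Then $\xi(e_{n})\in Z$, as otherwise interchanging $e_{n}$ and
$f_{n}$ enlarges $Z$. Write $\xi(e_{n})=\xi(y)$ with $y$ in the span of
$f_{1},\ldots,f_{n-1}$. The transformation $E(f_{n},-y)$ fixes every $f_{j}$ and
takes $e_{n}$ to $e_{n}-y$, so we may also assume that $\xi(e_{n})=0$. By
surjectivity there is now some $t\in\Lambda$, orthogonal to $e_{n}$ and $f_{n}$,
with $\xi(t)\notin Z$. But $E(e_{n},t)$ takes $f_{n}$ to $f_{n}+t-Q(t)e_{n}$, and
$f_{j}$ to $f_{j}-(f_{j},t)e_{n}$ for $j<n$. It therefore enlarges $Z$, which is a
contradiction.

Hence the matrix with entries $(x_{i},f_{j})$ is invertible over $\OO$, and after
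applying an element of $GL_{n}(\OO)$ we have
\begin{equation}
x_{i}=e_{i}+b_{i}+\sum_{j}c_{ij}f_{j},\qquad b_{i}\in L^{*},\quad c_{ij}\in\OO.
\label{normal}
\end{equation}
Let $(T,\gamma)=\inv_{X}(x)$. For $t\in L$ the map $E(f_{i},t)$ preserves the shape
of Eq. \eqref{normal}, adds $t$ to $b_{i}$, and leaves the other $b_{j}$ unchanged.
So we may take each $b_{i}$ to be a fixed representative of $\gamma(u_{i})$. For
$i\neq j$ and $a\in\OO$, the map $E(f_{i},af_{j})$ only adds $a$ to $c_{ij}$ and
subtracts it from $c_{ji}$. So we may take $c_{ij}=0$ for $i>j$. The remaining
coefficients are then determined by
\[T\Big(\sum_{i}a_{i}u_{i}\Big)-Q\Big(\sum_{i}a_{i}b_{i}\Big)
=\sum_{i\leq j}c_{ij}a_{i}a_{j}.\]
Conversely, for any $(T,\gamma)\in I(X)$ this equality defines elements
$c_{ij}\in\OO$ which depend continuously on $T$, and Eq. \eqref{normal} defines a
primitive map with invariant $(T,\gamma)$. The lemma follows.
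\end{proof}

\section{Invariant Schwartz Functions \label{Inv}}

In this section we determine the space $\Sch^{H}$ as a representation of $G$.

\medskip

The inclusion $W_{L}\subseteq\Sch^{H}$ extends to a $G$-map
\[\iota:\ind_{\Kt}^{G}W_{L}=\mathbb{C}[G]\otimes_{\mathbb{C}[\Kt]}W_{L}\to\Sch^{H},
\qquad g\otimes\Phi\mapsto\omega(g)\Phi.\]
We first rewrite this map in terms of the sets $I(X)$. Here $X$ runs over the
$\OO$-lattices of full rank in $\FF^{n}$. For $\alpha$ in the space
$C^{\infty}\big(I(X)\big)$ of locally constant functions on $I(X)$, define
$R_{X}\alpha\in\Sch^{H}$ by
\[R_{X}\alpha(x)=\begin{cases}\alpha\big(\inv_{X}(x)\big) & \text{if }
x(X)\subseteq\Lambda^{*},\\ 0 & \text{otherwise.}\end{cases}\]

\begin{lem}
There is an isomorphism of vector spaces between $\ind_{\Kt}^{G}W_{L}$ and
$\bigoplus_{X}C^{\infty}\big(I(X)\big)$ under which $\iota$ becomes
$(\alpha_{X})_{X}\mapsto\sum_{X}R_{X}\alpha_{X}$. \label{model}
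\end{lem}

\begin{proof}
For each $X$ choose $a\in GL_{n}(\FF)$ with $X=a\OO^{n}$, and choose
representatives $b$ for $\Sym_{n}(\FF)/a\Sym_{n}(\OO)a^{t}$. By the Iwasawa
decomposition the elements $\mathbf{n}(b)\mathbf{m}(a)$ represent $G/\Kt$. The
vectors $\mathbf{n}(b)\mathbf{m}(a)\otimes\mathbf{1}_{\gamma}$ are thus a basis of
the induced representation. By Eq. \eqref{Weil}, $\iota$ takes such a vector to
$R_{X}\alpha$, where $\alpha$ equals $c(a)\psi(\langle b,T\rangle)$ at the points
$(T,\gamma\circ a^{-1})$ of $I(X)$ and vanishes elsewhere. Under the pairing
$\psi(\langle b,T\rangle)$, the annihilator of the compact group of $\OO$-valued
quadratic forms on $X$ is $a\Sym_{n}(\OO)a^{t}$. Hence $b$ runs exactly once over
the characters of this group, and as $b$ and $\gamma$ vary the functions $\alpha$
form a basis of $C^{\infty}\big(I(X)\big)$.
\end{proof}

We can now prove

\begin{thm}
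For every even lattice $L$ the map $\iota:\ind_{\Kt}^{G}W_{L}\to\Sch^{H}$ is an
isomorphism. \label{induced}
\end{thm}

For unimodular lattices and odd $p$ the surjectivity is a theorem of Howe (see
Chapter 5 of \cite{MVW}). The M\"{o}bius inversion below is the one familiar from
the theory of primitive representations of quadratic forms.

\begin{proof}
If $x:\FF^{n}\to V$ is injective then $X=x^{-1}(\Lambda^{*})$ is a lattice, and it
is the only lattice on which $x$ restricts to a primitive map into $\Lambda^{*}$.
Put $P=\inv_{X}(x)$, and write $P|_{Y}\in I(Y)$ for the restriction of $P$ to a
submodule $Y$ of $X$. Then
\begin{equation}
\sum_{Y}R_{Y}\alpha_{Y}(x)=\sum_{Y\subseteq X}\alpha_{Y}(P|_{Y}). \label{triang}
\end{equation}
Given a non-zero finite family $(\alpha_{Y})$, take $X$ minimal under inclusion
with $\alpha_{X}\neq0$. The right hand side of Eq. \eqref{triang} is then
$\alpha_{X}(P)$, and every $P\in I(X)$ occurs by Lemma \ref{orbits}. Thus $\iota$ is
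injective.

Now take $\Phi\in\Sch^{H}$. Choose lattices $X_{1}\subseteq X_{2}$ such that
$\Phi(x)=0$ unless $x(X_{1})\subseteq\Lambda^{*}$, and such that
$\Phi(x+y)=\Phi(x)$ whenever $y(X_{2})\subseteq\Lambda^{*}$. By Lemma \ref{orbits}
there is, for each $X$, a unique $\Phi_{X}\in C^{\infty}\big(I(X)\big)$ with
$\Phi(x)=\Phi_{X}\big(\inv_{X}(x)\big)$ for all $x$ which are primitive on $X$. It
vanishes unless $X\supseteq X_{1}$. For a vector space $Z$ of dimension $j$ over
$\OO/\pp$ put $\mu(Z)=(-1)^{j}q^{j(j-1)/2}$, and define
\begin{equation}
\alpha_{X}(P)=\sum_{\pp X\subseteq Y\subseteq X}\mu(X/Y)\Phi_{Y}(P|_{Y}).
\label{Moebius}
\end{equation}
This function also vanishes unless $X\supseteq X_{1}$. The sum of $\mu$ over all
the subspaces of a non-zero space is 0, and therefore
\begin{equation}
\sum_{Y\subseteq X}\alpha_{Y}(P|_{Y})=\Phi_{X}(P). \label{inverse}
\end{equation}

We claim that $\alpha_{X}=0$ unless $X\subseteq X_{2}$. If $X\not\subseteq X_{2}$
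then some linear form is integral on $X_{2}$ but not on $X$. Rescaling it gives a
linear form $\ell$ with $\ell(X)=\OO$ and $\ell(X_{2})\subseteq\pp$. Choose
$u\in X$ with $\ell(u)=1$, put $X_{0}=X\cap\ker\ell$, and let
$\operatorname{pr}(y)=y-\ell(y)u$ be the projection onto $\ker\ell$.

Fix $P\in I(X)$. For each $Y$ in Eq. \eqref{Moebius} choose $x_{Y}$ which is
primitive on $Y$ with invariant $P|_{Y}$. The difference
$x_{Y}-x_{Y}\circ\operatorname{pr}$ maps $X_{2}$ into $x_{Y}(\pp u)$, which lies in
$\Lambda^{*}$ because $\pp u\subseteq Y$. Hence
\[\Phi_{Y}(P|_{Y})=\Phi(x_{Y})=\Phi(x_{Y}\circ\operatorname{pr}).\]
The map $x_{Y}\circ\operatorname{pr}$ is determined by the restriction of $x_{Y}$
to $Y_{0}=Y\cap\ker\ell$. As $Y_{0}$ is a direct summand of $Y$, this restriction
is primitive, and its invariant is $P|_{Y_{0}}$. Lemma \ref{orbits}, applied in
rank $n-1$, now shows that $\Phi_{Y}(P|_{Y})$ depends only on $Y_{0}$.

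We therefore group the terms of Eq. \eqref{Moebius} according to $Y_{0}$. Let
$j=\dim X_{0}/Y_{0}$. The lattices $Y$ which give $Y_{0}$ are $Y_{0}\oplus\pp u$,
with $\dim X/Y=j+1$, and the $q^{j}$ lattices $Y_{0}\oplus\OO(u+y)$ for
$y\in X_{0}/Y_{0}$, with $\dim X/Y=j$. Their coefficients add up to
\[(-1)^{j+1}q^{j(j+1)/2}+q^{j}\cdot(-1)^{j}q^{j(j-1)/2}=0,\]
which proves the claim.

So only finitely many $\alpha_{X}$ are non-zero. By Eqs. \eqref{triang} and
\eqref{inverse}, the locally constant functions $\Phi$ and
$\sum_{X}R_{X}\alpha_{X}$ agree on the dense set of injective maps. They are thus
equal, and $\iota$ is surjective.
\end{proof}

For an irreducible representation $\pi$ of $G$, write the maximal $\pi$-isotypic
quotient of $\Sch$ as $\pi\otimes\Theta(\pi)$. The representation $\Theta(\pi)$ of
$O(V)$ is the full theta lift of $\pi$.

\begin{cor}
For every smooth representation $\pi$ of $G$, restriction to $W_{L}$ is an
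isomorphism $\Hom_{G}(\Sch,\pi)^{H}\to\Hom_{\Kt}(W_{L},\pi)$. The latter space is
thus a module over the Hecke algebra of the pair $\big(O(V),H\big)$. If $\pi$ is
irreducible then this module is $\big(\Theta(\pi)^{\vee}\big)^{H}$. \label{Frob}
\end{cor}

\begin{proof}
Averaging over $H$ identifies $\Hom_{G}(\Sch,\pi)^{H}$ with
$\Hom_{G}(\Sch^{H},\pi)$. Now apply Theorem \ref{induced} and Frobenius
reciprocity. For irreducible $\pi$ the space $\Hom_{G}(\Sch,\pi)$ is the linear
dual of $\Theta(\pi)$, and its $H$-fixed vectors are smooth.
\end{proof}

\section{Evaluation of Local Multiplicities \label{Loc}}

In this section $L$ has rank 1, and we evaluate the space from Corollary
\ref{Frob} for tempered $\pi$.

\medskip

Let $\kappa$ be the value of $Q$ on a generator of $L$, and put $\mm=\kappa\OO$.
Then $SO(V)$ is the split group $SO_{2n+1}$, and $O(V)=SO(V)\times\{\pm1\}$. Let
$s\in H$ be the interchange of $e_{1}$ and $f_{1}$, and define
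\[K(\mm)=H\cap SO(V),\qquad w=-s\in SO(V).\]
These are the \emph{paramodular group} of level $\mm$, as in \cite{Gr}, and its
\emph{Atkin--Lehner involution}. Note that
\begin{equation}
H=K(\mm)\cup(-w)K(\mm). \label{HK}
\end{equation}
The terminology agrees with the classical one, by the following well-known fact.

\begin{lem}
For $n=1$ the isomorphism $SO(V)\cong PGL_{2}(\FF)$ can be chosen so that $K(\mm)$
is the image of $\Gamma_{0}(\mm)\subseteq GL_{2}(\OO)$. For $n=2$ the isomorphism
$SO(V)\cong PGSp_{4}(\FF)$ can be chosen so that $K(\mm)$ is the image of the
paramodular group of \cite{RS}. In both cases $wK(\mm)$ contains the usual
Atkin--Lehner element. \label{classical}
\end{lem}

\begin{proof}
Add a plane with basis $e_{0}$, $f_{0}$ to $U^{n}$ and put
$z_{\pm}=e_{0}\pm\kappa f_{0}$. Then $\Lambda\cong\OO z_{+}\oplus U^{n}$ is the
orthogonal complement of the primitive vector $z_{-}$ in the unimodular lattice
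$U^{n+1}$. An isometry of $\Lambda$, extended by the identity on $z_{-}$,
preserves $U^{n+1}$ if and only if it acts trivially on $D$. Hence $K(\mm)$ is the
stabilizer of $z_{-}$ in $SO(U^{n+1})$.

For $n=1$ identify $U^{2}$ with $\big(M_{2}(\OO),\det\big)$ and $z_{\pm}$ with
$\operatorname{diag}(1,\pm\kappa)$. The group $SO(U^{2})$ consists of the maps
$x\mapsto g'xg^{-1}$ with $g$ and $g'$ in $GL_{2}(\OO)$ of the same determinant.
The stabilizer is given by those $g$ for which $g'=z_{-}gz_{-}^{-1}$ is integral,
and this is a conjugate of $\Gamma_{0}(\mm)$. Its Atkin--Lehner element is
$g=\left(\begin{smallmatrix}0&\kappa\\1&0\end{smallmatrix}\right)$.

For $n=2$ identify $U^{3}$ with $\bigwedge^{2}\OO^{4}$, with the Pfaffian form, and
$z_{\pm}$ with $y_{1}\wedge y_{4}\pm\kappa y_{2}\wedge y_{3}$. The group $SO(U^{3})$
consists of the maps $\nu^{-1}\bigwedge^{2}g$ with $g\in GL_{4}(\OO)$ and
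$\nu^{2}=\det g$. The stabilizer is given by the similitudes of $z_{-}$ in
$GL_{4}(\OO)$, which form the paramodular group. Its Atkin--Lehner element takes
$y_{1},y_{2},y_{3},y_{4}$ to $\kappa y_{2},y_{1},y_{4},\kappa y_{3}$.

In both cases the Atkin--Lehner element takes $z_{+}$ to $-z_{+}$ and permutes the
basis of $U^{n}$ up to signs. Its negative is thus an element of $H$ of
determinant $-1$, and the last assertion follows from Eq. \eqref{HK}.
\end{proof}

Let $\phi$ be a tempered Langlands parameter over $\FF$ with values in
$Sp_{2n}(\mathbb{C})$. Let $S_{\phi}$ be its component group and
$\varepsilon(\phi)=\varepsilon(\frac{1}{2},\phi)\in\{\pm1\}$ its root number. Each
character $\eta$ of $S_{\phi}$ labels an irreducible tempered representation
$\tau_{\eta}$ of either $SO(V)$ or its non-split inner form, and $\tau_{1}$ is a
generic representation of $SO(V)$. The theta correspondence, for the two spaces
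having the dimension and discriminant of $V$, takes $\tau_{\eta}$ to an
irreducible genuine representation $\pi_{\eta}$ of $G$. This is the local
Langlands correspondence for $G$ (see Section 1.2 of \cite{GI2}). We need the
following known result.

\begin{prop}
If $\tau_{\eta}$ belongs to the non-split group then $\Theta(\pi_{\eta})=0$.
Otherwise $\Theta(\pi_{\eta})$ is irreducible, and it is the extension of
$\tau_{\eta}$ to $O(V)$ in which $-1$ acts as $\varepsilon(\phi)$. \label{theta}
\end{prop}

The dichotomy and the sign are Theorems 1.1 and 1.4 of \cite{GS}. The full lift of
a tempered representation is semisimple by Theorem 8.1 of that reference (see also
Appendix C of \cite{GI1}). Howe duality, which gives the irreducibility and removes
the assumption $p\neq2$ from \cite{GS}, is proved in \cite{GT}.

The next lemma is trivial for $n=1$, where $\tau_{1}$ is the only member of the
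packet on the split group, and is contained in \cite{RS} for $n=2$. The argument
for general $n$ follows Section 12 of \cite{GS}, and is used for unitary groups in
\cite{AOY}.

\begin{lem}
If $\tau_{\eta}$ is a representation of $SO(V)$ with a non-zero $K(\mm)$-fixed
vector, then $\eta=1$. \label{generic}
\end{lem}

\begin{proof}
The group $K(\mm)$ contains the hyperspecial subgroup $SO(U^{n})$ of the split
group $G_{0}=SO(U^{n}\otimes\FF)$. Restrict the diagonal matrix coefficient of the
fixed vector to $G_{0}$. The result is a non-zero function which is bi-invariant
under $SO(U^{n})$. It lies in the Harish-Chandra Schwartz space of $G_{0}$, since
$\tau_{\eta}$ is tempered and the half-sums of positive roots of $SO(V)$ and
$G_{0}$ differ by $(\frac{1}{2},\ldots,\frac{1}{2})$. By the spherical Plancherel
formula it has a non-zero integral against the spherical function of some
irreducible unitary unramified principal series $\sigma$ of $G_{0}$. Integration
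of matrix coefficients then gives a non-zero $G_{0}$-invariant functional on
$\tau_{\eta}\otimes\sigma$.

By the local Gross--Prasad conjecture, proved in \cite{W3}, the existence of such
a functional determines $\eta$. Its value on the element of $S_{\phi}$ attached to
a symplectic summand $\phi'$ of $\phi$ is
$\varepsilon(\frac{1}{2},\phi'\otimes\phi_{\sigma})$, the usual correction factors
being 1 because both $\phi'$ and the parameter $\phi_{\sigma}$ of $\sigma$ have
trivial determinant. Here $\phi_{\sigma}=A\oplus A^{\vee}$ for a sum $A$ of
characters. The value is therefore $\det(\phi'\otimes A)(-1)$, and this equals 1
since $\phi'$ is symplectic.
\end{proof}

Define
\[\mathfrak{M}_{\phi}(\mm)=\big\{f\in\tau_{1}^{K(\mm)}\big|\tau_{1}(w)f=\varepsilon(\phi)f\big\}.\]
By Eq. \eqref{HK} this is the space of $H$-fixed vectors in the extension of
$\tau_{1}$ from Proposition \ref{theta}. In particular, it is a module over the
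Hecke algebra of $\big(O(V),H\big)$.

\begin{thm}
The space $\Hom_{\Kt}(W_{L},\pi_{\eta})$ vanishes if $\eta\neq1$. For $\eta=1$ it is
isomorphic to $\mathfrak{M}_{\phi}(\mm)$ as a module over this Hecke algebra.
\label{local}
\end{thm}

\begin{proof}
Irreducible representations of $O(V)$ are self-dual (Chapter 4 of \cite{MVW}). By
Corollary \ref{Frob} and Proposition \ref{theta} the space in question is thus
$\Theta(\pi_{\eta})^{H}$. It is $\mathfrak{M}_{\phi}(\mm)$ for $\eta=1$, and it
vanishes otherwise by Proposition \ref{theta} and Lemma \ref{generic}.
\end{proof}

\begin{cor}
Assume that $n\leq2$, let $\nn$ be the conductor of $\phi$, and write
$\mm=\nn\pp^{r}$. Then $\Hom_{\Kt}(W_{L},\pi_{1})$ vanishes for $r<0$, and has
dimension $\binom{\lfloor r/2\rfloor+n}{n}$ for $r\geq0$. \label{dims}
\end{cor}

\begin{proof}
By Lemma \ref{classical} we may use the newform theory of \cite{Cas} for $n=1$ and
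of Section 7.5 of \cite{RS} for $n=2$. The local factors of generic
representations used there are those of $\phi$ (see \cite{JS}). The space
$\tau_{1}^{K(\mm)}$ vanishes for $r<0$. For $r=0$ it is spanned by a newvector
$f_{0}$, with Atkin--Lehner eigenvalue $\varepsilon(\phi)$.

For $n=1$ and $r\geq0$ a basis is given by the vectors
$\theta^{i}\theta'^{j}f_{0}$ with $i+j=r$, where $\theta$ and $\theta'$ are the two
level raising operators. For $n=2$ there is a third operator $\theta''$, denoted
$\eta$ in \cite{RS}, which raises the level by $\pp^{2}$. A basis is then given by
$\theta^{i}\theta'^{j}\theta''^{l}f_{0}$ with $i+j+2l=r$. These operators commute,
and the Atkin--Lehner involutions interchange $\theta$ with $\theta'$ and commute
with $\theta''$. So $\varepsilon(\phi)w$ permutes the basis by interchanging $i$ and
$j$, and $\dim\mathfrak{M}_{\phi}(\mm)$ is the number of basis vectors with
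$i\leq j$. This number is $\lfloor r/2\rfloor+1$ for $n=1$, and summing over $l$
gives the assertion for $n=2$.
\end{proof}

\section{Jacobi Forms and their Local Components \label{Jac}}

In this section we describe Jacobi forms in ad\`{e}lic terms, define Hecke
operators at all the finite places, and determine the characters $\eta$ at the
real places.

\medskip

Let $F$ be a totally real field, with ring of integers $\OO_{F}$, different
$\mathfrak{d}$, and ad\`{e}le ring $\Ad=F_{\infty}\times\Ad_{f}$. Let $\psi$ be the
character of $\Ad/F$ which equals $e^{2\pi ix}$ at each real place. Fix a
fractional ideal $\mathfrak{b}$. We work with the group $\Gamma$ of matrices
$\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in Sp_{2n}(F)$ in which
$a$ and $d$ have entries in $\OO_{F}$, $b$ in $\mathfrak{b}^{-1}$, and $c$ in
$\mathfrak{b}$. The main example is $\Gamma=Sp_{2n}(\OO_{F})$. Let $\Kt$ now be the
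inverse image in $Mp_{2n}(\Ad_{f})$ of the closure of $\Gamma$.

An \emph{index} is a projective $\OO_{F}$-module $M$ of rank 1 with a totally
positive quadratic form taking values in $\mathfrak{b}\mathfrak{d}^{-1}$. These
values generate $\mm\mathfrak{b}\mathfrak{d}^{-1}$ for an integral ideal $\mm$. The
classical index $m$ is $M=\mathbb{Z}$ with the form $mx^{2}$. Every non-zero
integral ideal $\mm$ occurs, for instance with $M=\OO_{F}$, the form $x^{2}$, and
$\mathfrak{b}=\mathfrak{d}\mm^{-1}$.

Let $L$ be $M$ with the opposite quadratic form. Let $\Lambda$ be the sum of $L$ and
$n$ hyperbolic planes $\OO_{F}e\oplus\mathfrak{b}\mathfrak{d}^{-1}f$, and put
$V=\Lambda\otimes F$. At a finite place $v$ choose generators $\beta$ of
$\mathfrak{b}_{v}$ and $\delta$ of $\mathfrak{d}_{v}$. Replacing $\psi_{v}(x)$ by
$\psi_{v}(\delta^{-1}x)$ and $Q$ by $\delta\beta^{-1}Q$, and conjugating $\Gamma$ by a
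similitude with multiplier $\beta$, brings us to the situation of Section
\ref{Loc} with the ideal $\mm_{v}$. We obtain the groups $H=\prod_{v}H_{v}$ and
$K(\mm)=\prod_{v}K(\mm_{v})$, the involutions $w_{v}$, and the finite-dimensional
representation $W_{L}=\bigotimes_{v}W_{L_{v}}$ of $\Kt$.

A \emph{weight} $k$ consists of integers $k_{v,1}\geq\ldots\geq k_{v,n}\geq n+1$ for
each real place $v$. We put
\[\lambda_{v,i}=k_{v,i}-i-\tfrac{1}{2}.\]
We also fix signs $\sigma_{v}$ at the real places, where $+1$ stands for
holomorphic and $-1$ for skew-holomorphic. Let $\mathcal{D}_{v}$ be the holomorphic
discrete series of $Mp_{2n}(\mathbb{R})$ of weight $k_{v}-\frac{1}{2}$ if
$\sigma_{v}=1$, and its complex conjugate if $\sigma_{v}=-1$. Its infinitesimal
character is $\lambda_{v}$. Let $\mathcal{A}_{k}^{\sigma}$ be the multiplicity space
of $\bigotimes_{v}\mathcal{D}_{v}$ in the genuine cusp forms on $Mp_{2n}(\Ad)$. It is
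a semisimple admissible representation of $Mp_{2n}(\Ad_{f})$.

A Jacobi cusp form on $\Gamma$, of degree $n$, weight $k$, index $M$, and type
$\sigma$, has a theta decomposition $\sum_{\gamma}h_{\gamma}\vartheta_{M,\gamma}$,
with $\gamma$ running over $n$-tuples from the discriminant group of $M$. This
identifies Jacobi cusp forms with vector-valued cusp forms $(h_{\gamma})$ of weight
$k-\frac{1}{2}$ for the Weil representation of $L$, which are holomorphic or
anti-holomorphic in each variable according to $\sigma$ (see \cite{EZ}, \cite{Sk},
\cite{Zi}, and \cite{Bo1}). By strong approximation, sending $\mathbf{1}_{\gamma}$
to the ad\`{e}lic lift of $h_{\gamma}$ identifies the space of these forms with
\begin{equation}
J_{k,M}^{\sigma}=\Hom_{\Kt}(W_{L},\mathcal{A}_{k}^{\sigma}), \label{Jdef}
\end{equation}
which the reader may take as the definition. A cuspidal representation $\pi$ with
the components $\mathcal{D}_{v}$ at infinity contributes the space
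\begin{equation}
\bigotimes_{v<\infty}\Hom_{\Kt_{v}}(W_{L_{v}},\pi_{v}). \label{tensor}
\end{equation}
By Corollary \ref{Frob}, the Hecke algebra $\mathcal{H}$ of the pair
$\big(O(V)(\Ad_{f}),H\big)$ acts on $J_{k,M}^{\sigma}$. At a place not dividing
$2\mm$ this gives the usual Hecke operators, since the unramified theta
correspondence preserves Satake parameters.

Parameters of representations of $Mp_{2n}$ depend on an additive character. We
always define them by the theta correspondence, with respect to $\psi$, for the
spaces having the dimension and discriminant of $V$. This is the normalization of
\cite{GI2} for a suitable global character $x\mapsto\psi(cx)$ with $c\in F^{*}$.

The parameter of $\mathcal{D}_{v}$ is $\bigoplus_{i=1}^{n}\rho(\lambda_{v,i})$, where
$\rho(a)$ is the representation of the Weil group of $\mathbb{R}$ induced from the
character $(z/\overline{z})^{a}$ of $\mathbb{C}^{*}$. Its component group has a basis
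$a_{v,1},\ldots,a_{v,n}$ corresponding to the summands.

\begin{lem}
The character attached to $\mathcal{D}_{v}$ takes $a_{v,i}$ to $(-1)^{i}\sigma_{v}$.
\label{real}
\end{lem}

\begin{proof}
The space $V_{v}$ has signature $(n,n+1)$, so the relevant spaces are those whose
negative index is congruent to $n+1$ modulo 2. By the correspondence of discrete
series in \cite{AB}, the holomorphic discrete series corresponds to the discrete
series with infinitesimal character $\lambda_{v}$ in signature $(2n+1,0)$ or
$(2n,1)$, whichever is relevant. For the anti-holomorphic one the signatures are
$(0,2n+1)$ and $(1,2n)$. The orthogonal group is thus compact precisely when
$(-1)^{n}\sigma_{v}=-1$.

Let $\chi_{i}-\chi_{i+1}$ for $i<n$ and $\chi_{n}$ be the simple roots for which
$\lambda_{v}$ is dominant. The character $\eta$ of a discrete series of an odd
special orthogonal group satisfies $\eta(a_{v,i}a_{v,i+1})=-1$ if and only if
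$\chi_{i}-\chi_{i+1}$ is compact, and $\eta(a_{v,n})=-1$ if and only if $\chi_{n}$ is
compact (see Section 12 of \cite{GP}). In our four signatures all the long roots
are compact, while $\chi_{n}$ is compact only for the compact groups. Hence
$\eta(a_{v,n})=(-1)^{n}\sigma_{v}$, and the signs alternate.
\end{proof}

\section{The Correspondence in Arbitrary Degree \label{Main}}

In this section we combine the local results with the multiplicity formula for the
metaplectic group and obtain the main theorem.

\medskip

By Theorem 1.1 of \cite{GI2}, the genuine discrete spectrum of $Mp_{2n}(\Ad)$ is a
direct sum of near equivalence classes $L^{2}_{\phi}$, indexed by the elliptic
Arthur parameters $\phi=\bigoplus_{j}\phi_{j}\boxtimes[d_{j}]$ of $SO_{2n+1}$. Here
$\phi_{j}$ is a self-dual cuspidal representation of a general linear group and
$[d]$ is the $d$-dimensional irreducible representation of $SL_{2}(\mathbb{C})$.
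Accordingly
\[J_{k,M}^{\sigma}=\bigoplus_{\phi}J_{k,M}^{\sigma}[\phi],\]
and this is the decomposition into eigenspaces for almost all the Hecke operators.
The parameter is \emph{generic} if all the $d_{j}$ equal 1, in which case the
$\phi_{j}$ are distinct and of symplectic type. We write $J_{k,M}^{\sigma,gen}$ for
the sum of the eigenspaces with generic parameters.

\begin{prop}
If $k_{v,1}>\ldots>k_{v,n}\geq n+2$ for at least one real place $v$, then
$J_{k,M}^{\sigma,gen}=J_{k,M}^{\sigma}$. \label{regular}
\end{prop}

\begin{proof}
Let $\pi\subseteq L^{2}_{\phi}$ have the component $\mathcal{D}_{v}$. By the
construction of $\phi$ in Section 3 of \cite{GI2}, for large $r$ the theta lift of
$\pi$ to $SO_{2r+1}$ lies in the discrete spectrum with parameter
$\phi\oplus[2r-2n]$. Its infinitesimal character at $v$ is therefore that of this
parameter, by \cite{A}. On the other hand, by \cite{P} it is obtained by adjoining
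the infinitesimal character of $[2r-2n]$ to $\lambda_{v}$. So the infinitesimal
character of $\phi$ at $v$ consists of the numbers $\pm\lambda_{v,i}$. If some
$d_{j}$ exceeds 1 then two of these numbers differ by 1, which our assumption
excludes.
\end{proof}

For generic $\phi$, Theorem 1.4 of \cite{GI2} states that $L^{2}_{\phi}$ is the
multiplicity-free sum of those representations $\bigotimes_{v}\pi_{\eta_{v}}$, with
$\eta_{v}=1$ for almost all $v$, which satisfy
\begin{equation}
\prod_{v}\eta_{v}(a_{j})=\varepsilon\big(\tfrac{1}{2},\phi_{j}\big)\quad
\text{for every }j. \label{mult}
\end{equation}
Here $a_{j}$ denotes the element of $S_{\phi_{v}}$ attached to the summand
$\phi_{j,v}$. The hypothesis on non-split orthogonal groups made in that reference
is established in \cite{I2}. For $n=1$ these statements are due to Waldspurger
\cite{W1}, \cite{W2}, and the non-generic part is spanned by unary theta series.

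Let $\Psi(k)$ be the set of generic parameters $\phi=\bigoplus_{j}\phi_{j}$ with
$\phi_{v}=\bigoplus_{i}\rho(\lambda_{v,i})$ at every real place. For such $\phi$ let
$B_{j,v}$ be the set of those $i$ for which $\rho(\lambda_{v,i})$ occurs in
$\phi_{j,v}$. We call $\phi$ \emph{$\sigma$-admissible} if
\begin{equation}
\varepsilon\big(\tfrac{1}{2},\phi_{j}\big)=\prod_{v|\infty}\prod_{i\in B_{j,v}}
(-1)^{i}\sigma_{v}\quad\text{for every }j. \label{adm}
\end{equation}

Each $\phi_{j}$ is self-dual and regular algebraic, and is therefore tempered at
every finite place. For $GL_{2}$ this is proved in \cite{Bl}. In general it follows
from Theorem 1.2 of \cite{Car}, applied to a cuspidal base change to a quadratic CM
extension in which the given place splits. So Section \ref{Loc} applies to all the
finite components of $\phi$.

Let $\tau_{\phi}$ be the tensor product, over all places, of the generic
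representations $\tau_{1}$ attached to the parameters $\phi_{v}$. By Arthur's
multiplicity formula it occurs exactly once in the discrete spectrum of
$SO_{2n+1}$, and it is cuspidal since it is tempered at infinity \cite{Wa}. The
vectors fixed by $K(\mm)$ in its finite part are the paramodular forms of level
$\mm$ in $\tau_{\phi}$. Let
\[\mathfrak{M}_{\phi}(\mm)=\bigotimes_{v<\infty}\mathfrak{M}_{\phi_{v}}(\mm_{v})\]
be the subspace on which every $w_{v}$ acts as the local root number
$\varepsilon(\phi_{v})$. Our analog of the space of Skoruppa and Zagier is
\[\mathfrak{M}_{k}^{\sigma}(\mm)=\bigoplus_{\phi\in\Psi(k)\ \sigma\text{-admissible}}
\mathfrak{M}_{\phi}(\mm).\]
Letting $-1\in O(V)(F_{v})$ act on $\tau_{\phi}$ as $\varepsilon(\phi_{v})$ makes it an
$\mathcal{H}$-module.

\begin{thm}
For every totally real field $F$, degree $n$, weight $k$, index $M$, and type
$\sigma$, there is an isomorphism of $\mathcal{H}$-modules
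\[J_{k,M}^{\sigma,gen}\cong\mathfrak{M}_{k}^{\sigma}(\mm).\]
More precisely, for generic $\phi$ the eigenspace $J_{k,M}^{\sigma}[\phi]$ is
isomorphic to $\mathfrak{M}_{\phi}(\mm)$ if $\phi$ lies in $\Psi(k)$ and is
$\sigma$-admissible, and it vanishes otherwise. \label{main}
\end{thm}

\begin{proof}
The eigenspace is the sum of the spaces from Eq. \eqref{tensor} over the summands
$\pi=\bigotimes_{v}\pi_{\eta_{v}}$ of $L^{2}_{\phi}$ with $\pi_{v}=\mathcal{D}_{v}$ at
the real places. Indeed, all such summands are cuspidal by \cite{Wa}. There are
none unless $\phi\in\Psi(k)$, which we now assume. The characters $\eta_{v}$ at the
real places are then given by Lemma \ref{real}. At the finite places $\phi_{v}$ is
tempered, so by Theorem \ref{local} the contribution of $\pi$ vanishes unless
$\eta_{v}=1$ for every finite $v$.

This leaves a single representation $\pi$ to be considered. At a real place $a_{j}$
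is the product of the $a_{v,i}$ with $i\in B_{j,v}$. For this $\pi$, Eq.
\eqref{mult} is therefore the same as Eq. \eqref{adm}. So $\pi$ occurs once in
$L^{2}_{\phi}$ if $\phi$ is $\sigma$-admissible, and does not occur otherwise. In the
former case Theorem \ref{local} identifies its contribution with
$\mathfrak{M}_{\phi}(\mm)$, compatibly with the Hecke algebra at each finite place.
The theorem follows.
\end{proof}

Two consequences can be read off directly. The first is that the multiplicities in
$J_{k,M}^{\sigma,gen}$ depend on $M$ and $\mathfrak{b}$ only through $\mm$. The second
concerns parameters of \emph{general type}, namely those which consist of one
cuspidal representation of $GL_{2n}$. For these Eq. \eqref{adm} becomes
\begin{equation}
\varepsilon\big(\tfrac{1}{2},\phi\big)=(-1)^{[F:\mathbb{Q}]n(n+1)/2}
\prod_{v|\infty}\sigma_{v}^{n}. \label{gentype}
\end{equation}
In even degree, the holomorphic and the skew-holomorphic Jacobi forms of general
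type thus form isomorphic Hecke modules.

\section{Explicit Formulae in Degrees One and Two \label{Low}}

In this section we insert the dimensions from Corollary \ref{dims} into Theorem
\ref{main}.

\medskip

Take $n=1$, so that $k=(k_{v})$ with $k_{v}\geq2$. The elements of $\Psi(k)$
correspond to the Hilbert newforms of weight $2k-2$ with trivial central
character. Let $S_{2k-2}^{new,\epsilon}(\nn)$ be the span of those of level $\nn$
and root number $\epsilon$. The space $J_{k,M}^{\sigma,gen}$ is the orthogonal
complement of the forms whose components $h_{\gamma}$ are unary theta series. It is
thus all of $J_{k,M}^{\sigma}$ unless every $k_{v}$ equals 2.

\begin{thm}
Let $n=1$, let $t$ be the number of real places with $\sigma_{v}=1$, and put
$\epsilon=(-1)^{t}$. Then
\[J_{k,M}^{\sigma,gen}\cong\bigoplus_{\nn\mathfrak{a}^{2}|\mm}S_{2k-2}^{new,\epsilon}(\nn)\]
as modules over the Hecke operators at the primes not dividing $\mm$, the sum
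being over pairs of integral ideals $\nn$ and $\mathfrak{a}$. In particular, every
newform of level $\mm$ and root number $\epsilon$ corresponds to a Jacobi form of
index $M$, which is unique up to scalars. \label{deg1}
\end{thm}

\begin{proof}
By Eq. \eqref{gentype}, a newform is $\sigma$-admissible if and only if its root
number is $\epsilon$. If its level is $\nn$, then by Theorem \ref{main} and Corollary
\ref{dims} its multiplicity is 0 unless $\nn|\mm$. For
$\mm=\nn\prod_{\pp}\pp^{r_{\pp}}$ with $r_{\pp}\geq0$ the multiplicity is
$\prod_{\pp}(\lfloor r_{\pp}/2\rfloor+1)$, which is the number of ideals
$\mathfrak{a}$ with $\nn\mathfrak{a}^{2}|\mm$.
\end{proof}

For $F=\mathbb{Q}$ this is the cuspidal part of the isomorphisms of \cite{SZ} and
\cite{Sk}.

\smallskip

Now take $n=2$ and write $k_{v}=(l_{v}+j_{v},l_{v})$, so that the Jacobi forms have
weight $\det^{l_{v}}\otimes\Sym^{j_{v}}$ with $l_{v}\geq3$ and $j_{v}\geq0$. A generic
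parameter is either of general type or a pair of Hilbert newforms.

\begin{thm}
Let $n=2$, and let $\phi\in\Psi(k)$ be $\sigma$-admissible, with conductor $\nn$.
Then $J_{k,M}^{\sigma}[\phi]$ is non-zero if and only if $\nn|\mm$, and for
$\mm=\nn\prod_{\pp}\pp^{r_{\pp}}$ with $r_{\pp}\geq0$ we have
\[\dim J_{k,M}^{\sigma}[\phi]=\prod_{\pp}\binom{\lfloor r_{\pp}/2\rfloor+2}{2}.\]
For every $\sigma$, the admissible parameters of general type and conductor $\nn$
are in bijection with the holomorphic paramodular newforms of general type on
$PGSp_{4}$ over $F$, taken up to scalars, which have level $\nn$, weight
$\det^{j_{v}+3}\otimes\Sym^{2l_{v}-6}$ at each real place $v$, and root number
$(-1)^{[F:\mathbb{Q}]}$. \label{deg2}
\end{thm}

\begin{proof}
The first assertion follows from Theorem \ref{main} and Corollary \ref{dims}. If
$\phi$ is of general type, then by Arthur's multiplicity formula every member of its
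global packet on the split group $SO_{5}=PGSp_{4}$ occurs exactly once. We may
therefore replace the real components of $\tau_{\phi}$ by the holomorphic members of
their packets. In the coordinates of $Sp_{4}$ these have the Harish-Chandra
parameters
\[(\lambda_{v,1}+\lambda_{v,2},\lambda_{v,1}-\lambda_{v,2})=(2l_{v}+j_{v}-4,j_{v}+1),\]
which correspond to the stated weights. By Lemma \ref{generic}, the existence of
paramodular vectors forces the finite components to be those of $\tau_{\phi}$. These
have a unique newvector up to scalars, of level $\nn$, by \cite{RS}. The condition on
the root number is Eq. \eqref{gentype}.
\end{proof}

To illustrate the other parameters, take $F=\mathbb{Q}$, and let $f$ and $g$ be
newforms of weights $2l+2j-2$ and $2l-4$ and of levels $N_{f}$ and $N_{g}$. By Eq.
\eqref{adm} and Theorem \ref{deg2}, the pair $(f,g)$ lifts to a holomorphic Jacobi
cusp form of degree 2, weight $\det^{l}\otimes\Sym^{j}$, and index $m$ if and only if
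\[N_{f}N_{g}|m,\qquad\varepsilon(f)=-1,\qquad\varepsilon(g)=+1.\]
For skew-holomorphic forms the two signs are reversed. When $m=1$ and $j$ is even,
every pair of level 1 thus has a holomorphic lift if $l$ is even and a
skew-holomorphic lift if $l$ is odd. Together with the forms of general type, this
agrees with Theorems 1.1--1.3 of \cite{I1}.

\section{Other Parameters and Further Generalizations \label{Gen}}

In this section we indicate the limits of the results above.

\medskip

For $n\geq3$, Theorem \ref{main} identifies each generic eigenspace of Jacobi forms
with a space of paramodular forms, but we have not evaluated their common
dimension. A closed formula requires the theory of newforms and oldforms for
$SO_{2n+1}$, for which see the conjecture of \cite{Gr} and the progress in
\cite{Ch}. This theory is not used in the proof of Theorem \ref{main}.

We have also not treated Eisenstein series, or the non-generic parameters which may
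occur for irregular weights. Corollary \ref{Frob} applies to them as well, and it
applies to index lattices of any rank. In each of these cases it reduces the problem
to finding the $H$-fixed vectors in a full theta lift, which need no longer be
irreducible or tempered.

Finally, the isomorphism in \cite{SZ} is realized by maps which are given explicitly
on Fourier coefficients, while ours is constructed separately on each eigenspace.
Finding such formulae in the generality of Theorem \ref{main} remains an interesting
question.

\end{document}
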